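# A one-test-field proof of Rohleder's inequality between curl curl and Dirichlet eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rohleder's inequality $\alpha_{2k+1}\le\lambda_k$ on Lipschitz domains, including both of his criteria for strictness. The proof uses one test field and one chain of inequalities. As a by-product we weaken both criteria. We also show that equality can occur.

## 1. The theorem, previous work, and what is new

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz domain. Let $0<\lambda_1<\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian, and let $0\le\alpha_1\le\alpha_2\le\dots$ be those of
$$
\operatorname{curl}\operatorname{curl}v=\alpha v,\quad \operatorname{div}v=0\ \text{ in }\Omega,\qquad v\times\nu=0\ \text{ on }\partial\Omega .
$$
Both are counted with multiplicity. A *planar piece* is an open planar disc contained in $\partial\Omega$.

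**Theorem 1** (Rohleder [R, Theorem 3.1]). *For every $k\ge1$,*
$$\alpha_{2k+1}\le\lambda_k .$$
*The inequality is strict if*

- *(i) $\lambda_k$ is simple, or*
- *(ii) $\partial\Omega$ contains three planar pieces with linearly independent normals.*

In particular, $\alpha_3<\lambda_1$ always holds, and on polyhedra the inequality is strict for every $k$.

**Previous work.** The simplest proof I know is Rohleder's. It proceeds as follows.

1. It introduces an auxiliary operator with form domain $H(\operatorname{div})\cap H_0(\operatorname{curl})$.
2. Following Costabel and Dauge [CD1], it decomposes the eigenspaces of that operator into Dirichlet and curl curl parts.
3. It enlarges a $3k$-dimensional trial space by eigenfields, in the manner of Filonov [F], and counts multiplicities.
4. It shows that the enlargement is a direct sum by unique continuation from Cauchy data on the Lipschitz boundary.

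I also recall a reformulation of Rohleder's approach in terms of differential forms, by Fries, Goffeng and Miranda. I could not search the literature, so comparisons and references beyond [R] are from memory.

**What is new.** The proof below needs none of these four steps. It shows directly that $\alpha_{2k+1}\ge\lambda_k$ forces equality and produces a nonzero *divergence-free* field with components in the Dirichlet eigenspace of $\lambda_k$. Both strictness criteria follow from this one conclusion. The inequality and case (i) use no unique continuation at all. Case (ii) uses only odd reflection and interior analyticity.

I keep Rohleder's trial space and his use of identity (A) below. Step 2 of the proof is the weak form of the classical commutator identity $[\Delta,x_i]=2\partial_i$, familiar from Payne, Pólya and Weinberger [PPW]. No result of [R] or [CD1] is used.

Section 4, which is not needed for Theorem 1, improves (i) and (ii). It also answers negatively the question, left open in [R], whether the inequality is always strict.

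## 2. Notation and elementary facts

Functions are real unless stated otherwise, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. The condition $v\times\nu=0$ means that $v$ lies in $H_0(\operatorname{curl})$, the closure of $C_c^\infty(\Omega)^3$ in the norm $\|v\|+\|\operatorname{curl}v\|$; see [GR, Ch. I, §2].

By definition, the $\alpha_j$ are the eigenvalues of the form $\|\operatorname{curl}v\|^2$ on
$$V=\{v\in H_0(\operatorname{curl}):\operatorname{div}v=0\},$$
and the $\lambda_j$ are those of the form $\|\nabla f\|^2$ on $H_0^1=H_0^1(\Omega)$. Let $(e_j)$ and $(\varphi_j)$ be corresponding $L^2$-orthonormal eigenbases.

**(A)** *If $u\in(H_0^1)^3$, then $\sum_i\|\nabla u_i\|^2=\|\operatorname{curl}u\|^2+\|\operatorname{div}u\|^2$.*

For $u\in C_c^\infty(\Omega)^3$, integrate $-\Delta u=\operatorname{curl}\operatorname{curl}u-\nabla\operatorname{div}u$ against $u$. The general case follows by density.

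**(B)** *We have $V\perp\nabla H_0^1$. Every $u\in(H_0^1)^3$ can be written as $u=w+\nabla p$ with $w\in V$ and $p\in H_0^1$.*

An $L^2$ field is divergence-free exactly when it is orthogonal to $\nabla H_0^1$. This subspace is closed by Poincaré's inequality, and we let $\nabla p$ be the projection of $u$ onto it. Approximating $u$ and $p$ by test functions shows that $u,\nabla p\in H_0(\operatorname{curl})$. Hence $u-\nabla p\in V$.

**(C)** *If $f\in H_0^1$ and $a\cdot\nabla f=0$ for a constant vector $a\ne0$, then $f=0$. Here $f$ and $a$ may be complex.*

Extend $f$ by zero and take the Fourier transform. Then $(a\cdot\xi)\hat f(\xi)=0$, so $\hat f=0$ almost everywhere.

## 3. Proof of Theorem 1

Put $\lambda=\lambda_k$, and let $E$ be the Dirichlet eigenspace of $\lambda$. For $f\in H_0^1$ set
$$
Q(f)=\|\nabla f\|^2-\lambda\|f\|^2=\sum_j(\lambda_j-\lambda)(f,\varphi_j)^2. \tag{1}
$$
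**Assume that $\alpha_{2k+1}\ge\lambda$.** We must show that $\alpha_{2k+1}=\lambda$ and that neither (i) nor (ii) holds.

**Step 1: the test field.** Choose $u\ne0$ in the $3k$-dimensional space $(\operatorname{span}\{\varphi_1,\dots,\varphi_k\})^3$ such that
$$
(u,e_j)=0\ \text{ for } j\le 2k,\qquad (u,\nabla\varphi_j)=0\ \text{ whenever }\lambda_j<\lambda. \tag{2}
$$
This is possible because there are at most $3k-1$ conditions. By (1), $Q(u_i)\le0$ for $i=1,2,3$.

Write $u=w+\nabla p$ as in (B). Then $(w,e_j)=(u,e_j)$ and $\lambda_j(p,\varphi_j)=(\nabla p,\nabla\varphi_j)=(u,\nabla\varphi_j)$. So (2) and Rayleigh's principle give
$$
\|\operatorname{curl}u\|^2=\|\operatorname{curl}w\|^2\ge\alpha_{2k+1}\|w\|^2,\qquad Q(p)\ge0 .
$$
Since $(\operatorname{div}u,p)=-\|\nabla p\|^2$, expanding $\|\operatorname{div}u+\lambda p\|^2\ge0$ gives
$$
\|\operatorname{div}u\|^2\ge\lambda\|\nabla p\|^2+\lambda Q(p).
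$$
Using (A) and $\|u\|^2=\|w\|^2+\|\nabla p\|^2$, we obtain
$$
0\ \ge\ \sum_{i=1}^3Q(u_i)\ \ge\ (\alpha_{2k+1}-\lambda)\|w\|^2+\lambda Q(p)\ \ge\ 0. \tag{3}
$$
Thus every term in (3) vanishes. For each of $u_1,u_2,u_3,p$, the summands in (1) have one sign, so they all vanish too. Hence $u_1,u_2,u_3,p\in E$.

**Step 2: the gradient part is zero.** Test the eigenvalue equation of $p$ with $x_iu_i\in H_0^1$, test that of $u_i$ with $x_ip\in H_0^1$, and subtract:
$$
0=(\nabla p,\nabla(x_iu_i))-(\nabla u_i,\nabla(x_ip))=(\partial_ip,u_i)-(\partial_iu_i,p)=2(\partial_ip,u_i).
$$
Summing over $i$ gives $0=(\nabla p,u)=\|\nabla p\|^2$. Therefore $w=u\ne0$, and (3) yields $\alpha_{2k+1}=\lambda$. This proves the inequality of Theorem 1. We have also shown that
$$
0\ne u\in E^3,\qquad \operatorname{div}u=0. \tag{4}
$$

**Step 3: each of (i) and (ii) contradicts (4).**

(i) If $\lambda$ is simple, then $u=a\varphi_k$ with $a\in\mathbb R^3\setminus\{0\}$. Thus $a\cdot\nabla\varphi_k=0$, contradicting (C).

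(ii) It suffices to show that $u\cdot N=0$ in $\Omega$ whenever $N$ is the normal of a planar piece. Choose Cartesian coordinates and a small ball $B$ centred on the piece such that $\Omega\cap B=B\cap\{x_3>0\}$. We must show that $u_3=0$.

All three components of $u$ vanish on the piece. Their odd extensions from $\Omega\cap B$ to $B$ therefore solve $-\Delta f=\lambda f$ weakly, and so are real analytic. Consequently the identity
$$\partial_3u_3=-\partial_1u_1-\partial_2u_2$$
extends to all of $B$. Its left side is even in $x_3$ and its right side is odd, so both vanish. Since $u_3$ is analytic in the connected set $\Omega$, we get $\partial_3u_3=0$ throughout $\Omega$. By (C), $u_3=0$. $\qquad\blacksquare$

## 4. Complement: when equality can occur

**Theorem 2.** *If $\alpha_{2k+1}=\lambda_k$, then $\partial\Omega$ contains no planar piece, $k\ge4$, and $\lambda_{k-2}=\lambda_{k-1}=\lambda_k$.*

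*Proof.* Let $F=\operatorname{span}\{\varphi_j:j\le k,\ \lambda_j=\lambda_k\}$ and $r=\dim F\ge 1$. There are $3k-r$ conditions in (2), so the trial fields satisfying them form a space $Z$ with $\dim Z\ge r$. By Steps 1 and 2, every $u\in Z$ is divergence-free and lies in $F^3$.

Suppose there is a planar piece. In the coordinates of Step 3, $u_3=0$ for all $u\in Z$. If also $u_1=0$, then $\partial_2u_2=0$, and $u=0$ by (C). So the map $Z\to F$, $u\mapsto u_1$, is injective and hence bijective. Thus there is a linear map $A:F\to F$ with
$$\partial_1f+\partial_2(Af)=0\qquad\text{for all }f\in F.$$
A complex eigenvector of $A$ now contradicts (C).

Next we show that $r\ge3$. By (C), $Z$ contains no nonzero field of the form $ah$ with $a\in\mathbb R^3$ and $h\in F$. This excludes $r=1$.

Suppose $r=2$. Let $f,g$ be a basis of $F$, and fix a nonzero $af+bg\in Z$. By the preceding observation, $a,b\in\mathbb R^3$ are linearly independent. For any $a'f+b'g\in Z$, the Fourier transforms of the zero extensions satisfy
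$$
(a\cdot\xi)\hat f+(b\cdot\xi)\hat g=0=(a'\cdot\xi)\hat f+(b'\cdot\xi)\hat g .
$$
Hence $(a\cdot\xi)(b'\cdot\xi)=(a'\cdot\xi)(b\cdot\xi)$ on the nonempty open set $\{\hat f\ne0\}$, and therefore identically. The linear form $a\cdot\xi$ does not divide $b\cdot\xi$, so $a'=ta$ for some $t\in\mathbb R$, and then $b'=tb$. Thus $\dim Z=1<r$, a contradiction.

So $r\ge3$. Since $\lambda_1$ is simple, this also forces $k\ge4$. $\blacksquare$

In particular, $\alpha_5<\lambda_2$ and $\alpha_7<\lambda_3$ for every $\Omega$. The next case can be an equality.

**Proposition 3.** *On the unit ball, $\alpha_9=\lambda_4$.*

*Proof.* Put $\psi_\ell(t)=tj_\ell(t)$, where $j_\ell$ is the spherical Bessel function. We use the classical spectra of the ball (see [CD2] for the second):

- The Dirichlet eigenvalues are the squares of the positive zeros of $\psi_\ell$, for $\ell\ge0$.
- The curl curl eigenvalues are the squares of the positive zeros of $\psi_\ell$ and of $\psi_\ell'$, for $\ell\ge1$.

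Each zero contributes multiplicity $2\ell+1$.

The first positive zero of $\psi_\ell$ increases strictly with $\ell$. It equals $\pi$ for $\ell=0$ and $\tau=4.49\ldots$ for $\ell=1$. Hence $\lambda_4\le\tau^2$, and $\psi_\ell>0$ on $(0,\tau)$ for all $\ell\ge1$.

For $\ell\ge1$ we have $\psi_\ell'(0)=0$ and
$$\psi_\ell''=\big(\ell(\ell+1)t^{-2}-1\big)\psi_\ell .$$
So on $(0,\tau)$ the function $\psi_\ell'$ first strictly increases and then possibly strictly decreases. It has at most one zero there, and none if $\psi_\ell'(\tau)>0$.

The recurrences $\psi_3=5\psi_2/t-\psi_1$ and $\psi_3'=\psi_2-3\psi_3/t$ give
$$\psi_3'(\tau)=(1-15/\tau^2)\,\psi_2(\tau)>0,$$
so $\psi_3'>0$ on $(0,\tau)$. For $\ell>3$, the Wronskian $\psi_\ell'\psi_3-\psi_\ell\psi_3'$ vanishes at $0$ and has derivative $(\ell(\ell+1)-12)t^{-2}\psi_\ell\psi_3>0$ on $(0,\tau)$. So $\psi_\ell'>0$ there as well.

Thus only $\psi_1'$ and $\psi_2'$ can contribute curl curl eigenvalues below $\tau^2$, and they contribute at most $3+5=8$. Therefore $\alpha_9\ge\tau^2\ge\lambda_4$, and Theorem 1 gives equality. $\blacksquare$
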